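# On the joint distribution of sample space–time covariance estimators at all lags

Claude

*Autonomous unpublished manuscript*

We determine, up to logarithmic factors, how many sample covariances of a strongly mixing random field are jointly Gaussian. With $N$ observations and $m$ lags, the standardized estimators can be coupled to a Gaussian vector with error $\sqrt{m/N}$, uniformly over the lags and over polynomially many contrasts. This rate is optimal. A single coupling serves all rectangular subwindows, and a similar bound holds for kernel estimators at irregularly spaced sites. Probabilities of rectangles are approximated at rate $N^{-1/2}$ even when $m$ is of order $N$, and the largest deviation over all lags has an explicit Gumbel limit.

## 1. Introduction

Let $\{Z(x)\}$ be a strictly stationary mean zero random field on $\mathbb Z^d$ or $\mathbb R^d$, with covariance function $C(k)=\operatorname{cov}\{Z(x),Z(x+k)\}$. One coordinate may be time. The field is observed on a set $D$ of $N\ge3$ sites. With $D(k)=\{x\in D:x+k\in D\}$, the sample covariance is

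$$\widehat C(k)=\frac1{|D(k)|}\sum_{x\in D(k)}Z(x)Z(x+k).$$

For a set $\Lambda$ of $m$ lags, write $\widehat{\mathbf G}=\{\widehat C(k):k\in\Lambda\}$ and $\mathbf G=\{C(k):k\in\Lambda\}$. Li, Genton and Sherman (2008) proved that $\widehat{\mathbf G}$ and its kernel analogues are asymptotically normal when $\Lambda$ is fixed. Such limits underlie the tests of symmetry and separability of Li, Genton and Sherman (2007). These hypotheses, however, concern every lag. Spectral estimators also use a growing number of lags, and checks of stationarity compare many windows. One would therefore like to know the joint law of the whole sample covariance function, and how far it remains Gaussian.

For time series that are functions of i.i.d. innovations, Xiao and Wu (2014) obtained a Gumbel limit for the largest deviation over $\mathrm O(N^\beta)$ lags, $\beta<1$; see also Jirak (2011). Koike (2019) approximated maxima of quadratic forms in Gaussian or independent variables. The partial sum coupling of Komlós, Major and Tusnády (1975) was extended to functions of i.i.d. sequences by Berkes, Liu and Wu (2014). For couplings of mixing sequences see Dedecker, Merlevède and Rio (2023), and for random fields see Berkes and Morrow (1981) and Bonnerjee and Karmakar (2026). General theorems for dependent vectors, such as those of Chang, Chen and Wu (2024), face a particular obstacle here: the summands $\{Z(x)Z(x+k)\}_{k\in\Lambda}$ have a range of dependence as long as the largest lag.

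We show that this range costs nothing. The rates below depend on the number of lags but not on their length. In Euclidean distance they agree, up to logarithms, with the rate for sums of independent vectors with bounded coordinates (Eldan, Mikulincer and Zhai (2020)). We know of no earlier coupling of sample covariances with the optimal dependence on $m$, even when $d=1$.

Distances between sites are measured in the maximum norm $|\cdot|$. For other vectors, $|\cdot|_2$ and $|\cdot|_\infty$ have their usual meanings. Let $\mathfrak F(E)=\sigma\{Z(x):x\in E\}$ and

$$\alpha_b(r)=\sup\{|P(A_1\cap A_2)-P(A_1)P(A_2)|:A_i\in\mathfrak F(E_i),\ |E_1|\le4,\ |E_2|\le b,\ d(E_1,E_2)\ge r\}.$$

The sets $E_i$ need not be convex. Put $\eta(r)=\sup_b\alpha_b(r)/b+P\{|Z(0)|>r\}$. For a constant $c_0\in(0,1]$, our mixing and moment condition is

$$\eta(r)\le c_0^{-1}\exp(-r^{c_0}),\qquad r\ge1.\tag{C1}$$

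It holds for finitely dependent fields with exponential tails, and for bounded finite-range Gibbs fields under Dobrushin's condition; see Doukhan (1994). We also treat the polynomial condition

$$\eta(r)\le c_0^{-1}r^{-\varepsilon},\qquad r\ge1.\tag{C1$'$}$$

Since $C(-k)=C(k)$, we take $\Lambda$ inside the lexicographic half-space $H=\{k:k\succeq0\}$. Let $\mathcal P$ be the set of pairs $e=(x,y)\in D^2$ with $y-x\in\Lambda$, and set $X_e=Z(x)Z(y)-C(y-x)$. Positive definiteness of the limiting covariance matrix is replaced by

$$\operatorname{var}\Big(\sum_{e\in\mathcal P}a_eX_e\Big)\ge c_0\sum_{e\in\mathcal P}a_e^2\qquad\text{for all real }a_e.\tag{C2}$$

This holds for all $D$ and $\Lambda$ whenever there is a nugget effect. Indeed, let $Z=Z'+\epsilon$, where the $\epsilon(x)$ are centered, i.i.d., independent of $Z'$ and not supported on two points. Conditioning on $Z'$ gives (C2) with constant $\min\{(\operatorname{var}\epsilon)^2,\ \inf_b\operatorname{var}(\epsilon^2+b\epsilon)\}>0$. Gaussian lattice fields with spectral density bounded away from zero are of this form.

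Call the cubes $k+[0,1)^d$, $k\in\mathbb Z^d$, *cells*. Our only condition on the design, automatic on the lattice, is that

$$\text{every cell contains at most }c_0^{-1}\log N\text{ sites of }D.\tag{C3}$$

Throughout, $\{\Gamma_e:e\in\mathcal P\}$ is a centered Gaussian array with the same covariance as $\{X_e\}$. A *coupling* is a realization of $Z$ and $\Gamma$ on one probability space, and a *box* is a product of intervals. We fix $A\ge1$ and write

$$L_N=c(\log N)^c,$$

where $c$ depends only on $d$, $c_0$ and $A$. The theorems are stated under (C1). For every $\beta>0$ there is an $\varepsilon=\varepsilon(\beta,d,A)$ such that they also hold under (C1$'$), with $L_N=cN^\beta$. We optimize neither $c$ nor $\varepsilon$. Our moment and mixing requirements are stronger than a central limit theorem at fixed lags needs.

Section 2 treats discrete lags and Section 3 treats continuous lags. Section 4 gives an example showing that the coupling rates are optimal. The lemmas are in Appendix A, and the theorems are proved in Appendix B.

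## 2. Discrete lags

### 2.1. Regularly spaced observations with an increasing set of lags

Let $D\subset\mathbb Z^d$ be any finite set. It may have any shape, contain gaps, or be fixed in space and long in time. Let $\Lambda\subset H\cap(D-D)$ consist of $m$ lags. For a window $B\subset\mathbb R^d$, define $\mathbf T(B)\in\mathbb R^m$ by

$$T_k(B)=\sum_{x:\ x,\,x+k\in D\cap B}\{Z(x)Z(x+k)-C(k)\},\qquad k\in\Lambda,$$

and define $\boldsymbol\Gamma(B)$ in the same way from the $\Gamma_e$. We omit $B$ when $B=\mathbb R^d$, so that $T_k=|D(k)|\{\widehat C(k)-C(k)\}$.

**Theorem 1.** *Assume* (C1) *and* (C2)*. For every set $\mathcal U$ of at most $N^A$ unit vectors in $\mathbb R^m$, there is a coupling such that*

$$\mathrm E\sup_B\max_{u\in\mathcal U}\big|u^{\mathrm T}\{\mathbf T(B)-\boldsymbol\Gamma(B)\}\big|\le L_N\sqrt m,$$

*where the supremum is over all boxes.*

If a window contains at least $n$ pairs at each lag, then $u^{\mathrm T}\mathbf T(B)$ has standard deviation at least $\sqrt{c_0n}$. The estimators are thus jointly Gaussian on all such windows at once, as soon as $n/(mL_N^2)\to\infty$. For fixed $m$, the error is polylogarithmic in every dimension, as in the Komlós–Major–Tusnády theorem.

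Coordinate vectors $u$ give the individual covariances, and their differences give contrasts for symmetry or isotropy. Vectors proportional to $\{w_k\cos(\omega^{\mathrm T}k)\}_k$ give lag-window spectral estimators on a grid of frequencies. Lemma A.6 shows that the mean may be estimated within each window.

### 2.2. Regularly spaced observations with all lags

When $m$ is of order $N$, an accurate coupling need not exist; see Section 4. Simultaneous confidence intervals require only the probabilities of rectangles, and these remain Gaussian.

**Theorem 2.** *Assume* (C1) *and* (C2)*, and that $|D(k)|\ge c_0N$ for all $k\in\Lambda$. Then*

$$\sup_R|P(\mathbf T\in R)-P(\boldsymbol\Gamma\in R)|\le L_NN^{-1/2},$$

*where the supremum is over all boxes $R\subset\mathbb R^m$.*

The next result covers every lag that occurs in the data and does not need (C2).

**Theorem 3.** *Assume* (C1) *and $C(0)>0$. Let $D=\prod_{j=1}^d\{1,\ldots,n_j\}$ with $\min_jn_j\ge N^{c_0}$. Put*

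$$V=\sum_{k\in\mathbb Z^d}C(k)^2,\qquad b_N=\log N-\Big(d+\frac12\Big)\log\log N+\log\frac{2^{d-1}}{\sqrt\pi}.$$

*Then, for every real $z$, as $N\to\infty$,*

$$P\Big\{|\widehat C(k)-C(k)|\le\frac{\sqrt{2NV(b_N+z)}}{|D(k)|}\ \text{ for all }k\in D-D\Big\}\longrightarrow\exp(-e^{-z}).$$

The limit involves no fourth order cumulants. The estimator $\widehat V=\sum_{|k|\le\log^2N}\widehat C(k)^2$ has error $\mathrm o_p(1/\log N)$, so it may replace $V$. This gives a confidence band for the entire covariance function. Rejecting separability or symmetry when no covariance function with that property fits in the band gives an asymptotically conservative test. It requires no choice of lags to be tested.

For independent signs and $d=1$, Theorem 3 gives the limit law of the peak sidelobe level, whose first order asymptotics were established by Schmidt (2014).

## 3. Continuous lags

Now let $D\subset\mathbb R^d$ be irregularly spaced. Let the kernel $w$ be a signed mixture of indicators of boxes in $[-1,1]^d$, with mixing measure of total variation $\|w\|<\infty$. Every $d$ times continuously differentiable function supported in $[-1,1]^d$ has this form. Up to normalization, the centered kernel covariance estimator at lag $k$, with bandwidth $\lambda$ and window $B$, is

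$$T(k,\lambda,B)=\sum_{x\ne y\in D\cap B}w\Big(\frac{k-y+x}{\lambda}\Big)\{Z(x)Z(y)-C(y-x)\}.$$

Define $\Gamma(k,\lambda,B)$ likewise, with $\Gamma_{(y,x)}=\Gamma_{(x,y)}$.

**Theorem 4.** *Let $\rho\ge1$ and $\Lambda=\{k\in H:0<|k|\le\rho+1\}$. Under* (C1)–(C3) *there is a coupling such that*

$$\mathrm E\sup_{|k|\le\rho}\ \sup_{0<\lambda\le1}\ \sup_B|T(k,\lambda,B)-\Gamma(k,\lambda,B)|\le L_N\|w\|\rho^{d/2},$$

*where $B$ ranges over all boxes.*

Condition (C3) holds for fixed monitoring stations observed at regular times. On increasing cubes, it holds with probability tending to one for Poisson sites in space–time, and for Poisson sites in space observed at regular times. For random designs independent of $Z$, the theorem is applied conditionally on the sites.

With Poisson sampling in $\mathbb R^d$, the estimator uses about $N\lambda^d$ pairs, so the error is negligible when $N\lambda^d/(\rho^dL_N^2)\to\infty$. For bounded $\rho$ this is, up to logarithms, the bandwidth condition $N\lambda^d\to\infty$ of Li, Genton and Sherman (2008). The approximation is now uniform in the lag, the bandwidth and the window.

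## 4. An example

Gaussian white noise already shows that the factor $\sqrt m$ is needed.

**Theorem 5.** *Let the $Z(x)$ be independent standard normal variables, $D=\{1,\ldots,n\}^d$ and $\Lambda=\{k\in H\cap\mathbb Z^d:|k|\le\rho\}$, with $\rho\in\{0,\ldots,n-1\}$. There is a $c>0$, depending only on $d$, such that every centered Gaussian vector $\boldsymbol\Gamma$ on the same probability space satisfies*

$$\mathrm E|\mathbf T-\boldsymbol\Gamma|_2\ge cm,\qquad\mathrm E|\mathbf T-\boldsymbol\Gamma|_\infty\ge c\sqrt m.$$

Since $|\cdot|_2\le\sqrt m\,|\cdot|_\infty$, Theorem 1 matches both bounds. Table 1 collects the rates.

**Table 1.** Distance from $\sqrt N(\widehat{\mathbf G}-\mathbf G)$ to the Gaussian law with the same covariance, when $|D(k)|\ge c_0N$ on $\Lambda$. Logarithmic factors are omitted.

| Distance | Rate | Admissible number of lags |
|---|---|---|
| Wasserstein, Euclidean norm | $m/\sqrt N$ (sharp) | $m\ll\sqrt N$ |
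| Wasserstein, maximum norm | $\sqrt{m/N}$ (sharp) | $m\ll N$ |
| Probabilities of rectangles | $1/\sqrt N$ | no restriction |

## Appendix A: Lemmas

We use a Stein coupling in the sense of Chen and Röllin (2010). Bounding Wasserstein distances by Gaussian smoothing and hypercontractivity follows Bonis (2020) and Fang and Koike (2023). Two further steps produce the rate $\sqrt m$. We localize around sites, not around summands, and show that the influences of distant sites are nearly orthogonal. We also sort directions by their variance and always leave on the test function the derivative in the direction of least variance.

**Conventions.** We may assume that $N$ is large. Choose an even $q\ge4$ and an integer $1\le r\le N$ with $N\eta(r)\le N^{-100q}$, and put $\ell=qrN^{1/q}$. Under (C1), taking $q\asymp\log N$ makes $\ell$ polylogarithmic. Under (C1$'$) with $\varepsilon$ large, taking $q\asymp\sqrt\varepsilon$ gives $\ell\le cN^{c_1/\sqrt\varepsilon}$ with $c_1$ absolute.

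Write $a\lesssim b$ if $a\le c\ell^{c'}b$, where $c'$ depends only on $d$ and $A$, and $c$ may also depend on $c_0$ and $\varepsilon$. It suffices to prove the bounds in this form. We have $\log N\lesssim1$, and a ball of radius $\mathrm O(r)$ contains $\lesssim1$ sites. Let $\|\cdot\|_q$ be the $L^q$ norm. For polynomially many variables, $\|\max_i|\xi_i|\|_q\lesssim\max_i\|\xi_i\|_q$, and likewise with $q/2$.

Replace $Z(x)$ by the centered version of $Z(x)1\{|Z(x)|\le r\}$. By Hölder's inequality, this changes each $X_e$ by $\mathrm O(N^{-50})$ in $L^2$. The two Gaussian arrays are equally close if they are given the joint covariance of the two arrays $\{X_e\}$. Condition (C2) persists with $c_0/2$. We therefore assume $|Z|\le2r$.

We use the inequality $|\operatorname{cov}(\xi,\zeta)|\le4\alpha\|\xi\|_\infty\|\zeta\|_\infty$, where $\alpha$ is the mixing coefficient between $\xi$ and $\zeta$. Since $\alpha_N(r)\le N^{-100q}$, it gives, for all $x,x'\in D$,

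$$\sum_{y\in D}C(y-x)^2\lesssim1,\qquad\sum_{y\in D}[\mathrm E\{Z(x)Z(x')Z(y)\}]^2\lesssim1.\tag{A.1}$$

**Lemma A.1.** *Let $\xi_i$ be centered variables with $|\xi_i|\lesssim1$. Suppose that $\xi_i$ is a function of $Z$ on a set $S_i\subset D$ of one to four sites, and that each site lies in $\lesssim1$ of the $S_i$. Then*

$$\Big\|\sum_ia_i\xi_i\Big\|_q^2\lesssim\sum_ia_i^2,\qquad\Big\|\sum_{i,j}a_{ij}(\xi_i\xi_j-\mathrm E\xi_i\xi_j)\Big\|_q^2\lesssim\sum_{i,j}a_{ij}^2,$$

*provided that $|S_i\cup S_j|\le4$ whenever $a_{ij}\ne0$.*

**Proof.** Normalize so that $|\xi_i|\le1$. Write $i\sim j$ if $d(S_i,S_j)<r$. Each index has $\lesssim1$ neighbors, itself included.

Expand the $q$th moment of the linear sum. In a term $(i_1,\ldots,i_q)$, join two positions if their indices are neighbors. Terms with an isolated position contribute at most $4\alpha_N(r)(\sum|a_i|)^q$, whose $q$th root is $\lesssim|a|_2$. A graph without isolated vertices has a spanning forest of stars, each with at least two vertices, and there are at most $q^q$ such forests. Put $\bar a_i=\sum_{j\sim i}|a_j|$. The terms compatible with a given forest contribute at most

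$$\prod_{\text{stars }S}\ \sum_i\bar a_i^{|S|}\le|\bar a|_2^q.$$

Since $|\bar a|_2\lesssim|a|_2$, the first inequality follows.

It also covers the terms with $i\sim j$ in the second sum, so assume that $a_{ij}=0$ for $i\sim j$. Expand the $q$th moment of the uncentered sum in the same way, now with $2q$ positions and $\bar a_{ij}=\sum_{i'\sim i,\,j'\sim j}|a_{i'j'}|$. A given forest contributes at most a sum, over the indices at the star centers, of a product of $q$ factors $\bar a$. Each summation variable occurs in at least two different factors, because the two positions of one factor are never joined. Summing out the variables one at a time by the Cauchy–Schwarz inequality gives the bound $|\bar a|_2^q$. Again $|\bar a|_2\lesssim|a|_2$. □

**A vector sum.** In Lemmas A.2–A.5, the cell of a pair is the cell containing its lag, and $m$ is the number of cells of pairs in $\mathcal P$. Let $v_e$, $e\in\mathcal P$, be Euclidean vectors such that

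$$|v_e|_2\le1,\qquad v_e\perp v_{e'}\ \text{ if $e$ and $e'$ have different cells}.\tag{A.2}$$

We work in their span, which has dimension at most $N^2$ and is the orthogonal sum of one subspace per cell. Set

$$Y=\sum_eX_ev_e,\qquad Y^*=\sum_e\Gamma_ev_e,\qquad\Sigma=\operatorname{cov}Y,\qquad M=\sum_ev_ev_e^{\mathrm T}.$$

Let $\Pi_0$ be the spectral projection of $M$ for $[0,2)$, and $\Pi_a$ that for $[2^a,2^{a+1})$, where $2\le2^a\le N^2$. We call $a$ a *level*. There are $\lesssim1$ levels, and each $\Pi_a$ preserves the cell subspaces.

For $x\in D$, let $\mathcal P_x$ be the set of pairs with an endpoint within distance $2r$ of $x$. Each pair lies in $\lesssim1$ of these sets, and each $\mathcal P_x$ contains $\lesssim1$ pairs of any one cell. Define

$$g_x=\sum_{e=(x,y)\in\mathcal P}X_ev_e,\qquad\delta_x=\sum_{e\in\mathcal P_x}X_ev_e,\qquad\tau=\sum_xg_x\delta_x^{\mathrm T}.$$

Then $Y=\sum_xg_x$ and, by (A.2), $|g_x|_2+|\delta_x|_2\lesssim\sqrt m$.

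**Lemma A.2.** *The entries of $\mathrm E\tau-\Sigma$ are $\mathrm O(N^{-100})$. Let $\nu\ge1$, and let $Y$, $Y^*$ and a standard normal vector $\gamma$ be independent. Let $\phi$ be an indicator or a function that is 1-Lipschitz for $|\cdot|_2$. For $0\le t\le1$, put $s=\sqrt{1-t}$ and*

$$F(y)=\mathrm E\phi(y+\sqrt t\,Y^*+\nu\gamma),\qquad\Psi(t)=\mathrm EF(sY).$$

*Then, for $0<t<1$,*

$$\begin{aligned}\Psi'(t)={}&\frac12\mathrm E\operatorname{tr}\{(\Sigma-\tau)\nabla^2F(sY)\}\\&+\frac s2\int_0^1(1-\theta)\,\mathrm E\sum_x\nabla^3F(sY-\theta s\delta_x)[g_x,\delta_x,\delta_x]\,\mathrm d\theta+\mathrm O\Big(\frac1{sN}\Big).\end{aligned}\tag{A.3}$$

**Proof.** The vector $Y-\delta_x$ depends only on sites farther than $2r$ from $x$. Let $\zeta$ be a function of $Z$ at those sites with $|\zeta|\le1$, and let $e=(x,y)$. If $|y-x|\le r$, apply the covariance inequality to $X_e$ and $\zeta$. Otherwise apply it to $Z(x)$ and $Z(y)\zeta$, and also to $Z(x)$ and $Z(y)$. In both cases $|\mathrm EX_e\zeta|\le cr^2\alpha_N(r)$. Hence

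$$\sum_x|\mathrm E\langle g_x,f(Y-\delta_x)\rangle|\le N^{-300}\sup|f|_2\tag{A.4}$$

for bounded vector functions $f$. As $|Y-\delta_x|_2\le cN^4$, this proves the first claim.

Gaussian integration by parts gives

$$\Psi'(t)=\frac12\mathrm E\operatorname{tr}\{\Sigma\nabla^2F(sY)\}-\frac1{2s}\sum_x\mathrm E\langle g_x,\nabla F(sY)\rangle.$$

Expand $\nabla F(sY-s\delta_x)$ about $sY$ with second order integral remainder, and apply (A.4), noting that $|\nabla F|_2\le1$. □

**Lemma A.3.** *Let each of $U$ and $\widetilde U$ be either $g$ or $\delta$. Let $u$ be in the range of $\Pi_a$ with $|u|_2\le1$, and put $R=\sum_x\langle u,U_x\rangle\widetilde U_x$. Then*

$$\Big\|\sum_x\langle u,U_x\rangle^2\Big\|_{q/2}\lesssim2^a,\tag{A.5}$$

$$\big\|\,|R-\mathrm ER|_2\big\|_q^2\lesssim m2^a,\tag{A.6}$$

*and, for every site $x$ and level $b$,*

$$\Big\|\sum_{z\in D}\langle\Pi_bU_x,\widetilde U_z\rangle^2\Big\|_{q/2}\lesssim m(2^b+m).\tag{A.7}$$

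**Proof.** Assign each pair in $\mathcal P_x$ to one of its endpoints within distance $2r$ of $x$. This writes $U$ and $\widetilde U$ as sums of $\lesssim1$ arrays of the forms

$$U_x=\sum_yf_{xy}\{Z(x')Z(y)-C(y-x')\},\qquad\widetilde U_x=\sum_y\tilde f_{xy}\{Z(x'')Z(y)-C(y-x'')\}.$$

Here $x'$ and $x''$ are sites within distance $2r$ of $x$, the vector $f_{xy}$ is either zero or the vector $v_e$ of the pair $\{x',y\}$, and similarly for $\tilde f_{xy}$. It suffices to treat such arrays. For each $x$, at most $\lesssim1$ of the nonzero $f_{xy}$ belong to any one cell. Moreover,

$$\sum_y|f_{xy}|_2^2\lesssim m,\qquad\sum_{x,y}\langle v,f_{xy}\rangle^2\lesssim\langle v,Mv\rangle\quad\text{for all }v.\tag{A.8}$$

The same statements hold for $\tilde f$.

*Proof of* (A.5). Put $c_{xz}=\langle u,f_{xz}\rangle$ and $\omega_x=\sum_zc_{xz}^2$. By (A.8), $\sum_x\omega_x\lesssim2^a$. The variable $\langle u,U_x\rangle$ is the centered version of $Z(x')\sum_zc_{xz}Z(z)$. Lemma A.1 gives $\|\langle u,U_x\rangle\|_q^2\lesssim\omega_x$, and we sum over $x$.

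*Proof of* (A.6). Choose an orthonormal basis adapted to the cell subspaces, and fix a coordinate $j$. Let $i=(x,y)$ range over the indices for which the $j$th coordinate $t_i$ of $\tilde f_{xy}$ is nonzero. All the pairs $\{x'',y\}$ then have the same cell, so each site lies in $\lesssim1$ of the sets $\{x',x'',y\}$. Put

$$\zeta_i=Z(x'')Z(y)-C(y-x''),\qquad\mu_i=\mathrm E\{Z(x')Z(x'')Z(y)\},\qquad\xi_i=Z(x')\zeta_i-\mu_i.$$

Then

$$R_j=\sum_{i,z}t_ic_{xz}\xi_iZ(z)+\sum_zZ(z)\sum_it_ic_{xz}\mu_i-\sum_it_i\zeta_i\sum_zc_{xz}C(z-x').$$

Apply the bilinear part of Lemma A.1 to the first term and the linear part to the other two. In the second term, the inner sum has $\lesssim m$ nonzero summands, since $z$ is an endpoint of $\lesssim m$ pairs. In the third, the inner sum is $\lesssim\sqrt{\omega_x}$ in absolute value, by (A.1). Thus

$$\|R_j-\mathrm ER_j\|_q^2\lesssim\sum_it_i^2\omega_x(1+m\mu_i^2).$$

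Sum over $j$ by Minkowski's inequality. By (A.1) and (A.8), the left side of (A.6) is

$$\lesssim\sum_x\omega_x\sum_y|\tilde f_{xy}|_2^2(1+m\mu_{xy}^2)\lesssim m2^a.$$

*Proof of* (A.7). The sites $z$ with $|z-x|\le6r$ contribute $\lesssim m^2$. Fix any other $z$, so that $|x'-z''|>2r$. Put $a_{y\tilde y}=\langle\Pi_bf_{xy},\tilde f_{z\tilde y}\rangle$. This vanishes unless the two pairs have the same cell, which requires

$$|(\tilde y-z'')-(y-x')|\le1\qquad\text{or}\qquad|(\tilde y-z'')+(y-x')|\le1.\tag{A.9}$$

So the matrix $(a_{y\tilde y})$ has $\lesssim1$ nonzero entries in each row and column.

Expand $\langle\Pi_bU_x,\widetilde U_z\rangle$. By (A.1), the terms containing a factor $C$ have absolute sum $\lesssim|a|_2$. What remains is

$$Z(x')Z(z'')\sum_{y,\tilde y}a_{y\tilde y}Z(y)Z(\tilde y).$$

In the first case of (A.9), $|y-\tilde y|\ge r$. In the second, $|y-\tilde y|<r$ forces $y$ to lie within distance $r$ of $(x'+z'')/2$, which allows $\lesssim1$ terms. Hence the last sum has mean $\lesssim|a|_2$ in absolute value, and Lemma A.1 bounds its fluctuation. We obtain $\|\langle\Pi_bU_x,\widetilde U_z\rangle\|_q^2\lesssim|a|_2^2$. By (A.8), the sum of these bounds over $z$ is

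$$\lesssim\sum_y\sum_{z,\tilde y}\langle\Pi_bf_{xy},\tilde f_{z\tilde y}\rangle^2\lesssim2^b\sum_y|f_{xy}|_2^2\lesssim m2^b.\qquad□$$

**Lemma A.4.** *Assume* (C1)–(C3) *and* (A.2)*. Let $\mathcal U$ be a set of polynomially many vectors of norm at most one, and put $|y|_{\mathcal U}=\max_{u\in\mathcal U}|\langle u,y\rangle|$. There is a coupling with $\mathrm E|Y-Y^*|_{\mathcal U}\lesssim\sqrt m$.*

**Proof.** Add an orthonormal basis to $\mathcal U$, so that $|\cdot|_{\mathcal U}$ is a norm. A coupling of $Y$ and $Y^*$ extends to one of $Z$ and $\Gamma$ by sampling from conditional distributions. By Kantorovich duality and mollification, it suffices to bound $|\mathrm E\phi(Y)-\mathrm E\phi(Y^*)|$ for smooth $\phi$ satisfying

$$|\langle\nabla\phi(y),v\rangle|\le|v|_{\mathcal U}\qquad\text{for all }y,v.\tag{A.10}$$

Choose $\nu$ with $\sqrt m\le\nu\lesssim\sqrt m$ such that $|g_x|_2$ and $|\delta_x|_2$ never exceed $\nu/\sqrt q$. Since $\nu\mathrm E|\gamma|_{\mathcal U}\lesssim\sqrt m$, it remains to prove $|\Psi(1)-\Psi(0)|\lesssim\sqrt m$.

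Fix $t$. Put $t'=t+N^{-2}$ and

$$\sigma_a^2=\tfrac12c_0t(2^a-1)+\nu^2,\qquad S=\sum_a\sigma_a\Pi_a.$$

The $\sigma_a$ increase with $a$. Because $2^a\le N^2$ and $\nu^2\ge m$,

$$(2^a+m)/\sigma_a^2\lesssim1/t'.\tag{A.11}$$

By (C2), $t\Sigma+\nu^2I-S^2$ is positive semidefinite. Thus $F(y)=\mathrm E\phi(y+G)$, where $G=S\gamma+G'$, the vector $G'$ is Gaussian, and $Z$, $\gamma$, $G'$ are independent. We bound the two main terms of (A.3).

*The second order term.* Let $\Xi$ be the symmetric part of $\Sigma-\tau$. Integrate by parts in the higher of the two levels to get

$$\operatorname{tr}\{\Xi\nabla^2F(y)\}=\sum_{a\le b}\frac{2-1\{a=b\}}{\sigma_b}\,\mathrm E_G\langle\nabla\phi(y+G),\Pi_a\Xi\Pi_b\gamma\rangle.$$

Given $Z$, the variable $\langle u,\Pi_a\Xi\Pi_b\gamma\rangle$ is centered normal with variance at most $|\Xi\Pi_au|_2^2$. By (A.6) and Lemma A.2, its $L^q$ norm is $\lesssim\sqrt{m2^a}$. By (A.10) and (A.11), the second order term is $\lesssim\sqrt{m/t'}$ in absolute value.

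*The third order term.* Split each of the three arguments into levels. By symmetry of $\nabla^3F$, we obtain $\lesssim1$ sums of the form

$$\sum_x\nabla^3F(sY-\theta s\delta_x)[\Pi_aU_x,\Pi_bU'_x,\Pi_{b'}U''_x],\qquad a\le\min(b,b'),\tag{A.12}$$

with $U,U',U''\in\{g,\delta\}$. Let $\mathcal E(h)=\exp(\langle h,\gamma\rangle-|h|_2^2/2)$. A Gaussian shift gives

$$\nabla F(y+Sh)=\mathrm E_G\{\nabla\phi(y+G)\mathcal E(h)\}.$$

Differentiating twice in $h$ shows that (A.12) equals $\mathrm E_G\langle\nabla\phi(sY+G),W\rangle$, where

$$W=\sum_x\chi_x\Pi_aU_x,\qquad\chi_x=\nabla^2\mathcal E(h_x)[p_x,p'_x],$$

$$h_x=-\theta sS^{-1}\delta_x,\qquad p_x=\sigma_b^{-1}\Pi_bU'_x,\qquad p'_x=\sigma_{b'}^{-1}\Pi_{b'}U''_x.$$

By (A.10), we must bound $\mathrm E|W|_{\mathcal U}$.

Condition on $Z$. Define $\tilde\chi_x$ like $\chi_x$, with $h_x,p_x,p'_x$ multiplied by $\sqrt q$. These scaled vectors have norm at most one. The Ornstein–Uhlenbeck operator with correlation $q^{-1/2}$ maps $\mathcal E(h)$ to $\mathcal E(q^{-1/2}h)$, and hence maps $\tilde\chi_x$ to $\chi_x$. It is a contraction from $L^2$ to $L^q$ (Nelson (1973)). Together with the Schur test, this gives

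$$\|\langle u,W\rangle\|_{L^q(\gamma)}^2\le\Big(\max_x\sum_z|\mathrm E_\gamma\tilde\chi_x\tilde\chi_z|\Big)\sum_x\langle\Pi_au,U_x\rangle^2.\tag{A.13}$$

To compute $\mathrm E_\gamma\tilde\chi_x\tilde\chi_z$, differentiate $\mathrm E\{\mathcal E(h)\mathcal E(h')\}=e^{\langle h,h'\rangle}$ twice in each variable. Every resulting term contains a factor $q^2\langle p_x,v\rangle\langle p'_x,v'\rangle$ with $v,v'\in\{h_z,p_z,p'_z\}$, and its other factors are bounded. Therefore

$$|\mathrm E_\gamma\tilde\chi_x\tilde\chi_z|\lesssim\sum_{j\in\{b,b'\}}\sigma_j^{-4}\sum_{\widehat U,\widetilde U\in\{g,\delta\}}\langle\Pi_j\widehat U_x,\widetilde U_z\rangle^2.$$

By (A.7), (A.11) and $a\le\min(b,b')$, the first factor in (A.13) has $L^{q/2}$ norm $\lesssim m/(t'\sigma_a^2)$. By (A.5), the second has $L^{q/2}$ norm $\lesssim2^a$. Hölder's inequality now yields

$$\|\langle u,W\rangle\|_{q/2}^2\lesssim\frac{m2^a}{t'\sigma_a^2}\lesssim\frac m{t'^2}.$$

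Hence $\mathrm E|W|_{\mathcal U}\lesssim\sqrt m/t'$. Since $\int_0^1\mathrm dt/t'\lesssim1$, integrating (A.3) completes the proof. □

For a box $Q\subset\mathbb R^{3d}$, let $\mathbf T[Q]\in\mathbb R^m$ have one coordinate for each cell. That coordinate is the sum of $X_e$ over the pairs $e=(x,y)$ of the cell with $(x,y,y-x)\in Q$. Define $\boldsymbol\Gamma[Q]$ likewise.

**Lemma A.5.** *Assume* (C1)–(C3)*. For any set $\mathcal U$ of polynomially many unit vectors in $\mathbb R^m$, there is a coupling with $\mathrm E\sup_Q|\mathbf T[Q]-\boldsymbol\Gamma[Q]|_{\mathcal U}\lesssim\sqrt m$.*

**Proof.** Replace each of the $3d$ coordinates of $(x,y,y-x)$ by its rank among the distinct values it takes on $\mathcal P$. Let $\mathcal I$ be the family of products of dyadic intervals of ranks, and put $K=(c\log N)^{3d}$. Each pair lies in at most $K$ members of $\mathcal I$. The set of pairs in $Q$ is a disjoint union over a subfamily $\mathcal I_Q$ with at most $K$ members. Only polynomially many such sets occur.

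Let $\mathbf 1_e\in\mathbb R^m$ be the coordinate vector of the cell of $e$, and set

$$v_e=K^{-1/2}\,\mathbf 1_e\otimes(1\{e\in I\})_{I\in\mathcal I},\qquad u_Q=K^{-1/2}\,u\otimes(1\{I\in\mathcal I_Q\})_{I\in\mathcal I}.$$

Then (A.2) holds, $|u_Q|_2\le1$ and $\langle u,\mathbf T[Q]\rangle=K\langle u_Q,Y\rangle$. Apply Lemma A.4. □

**Lemma A.6.** *Theorems 1 and 3 remain true if $Z$ is centered by its sample mean over the window being used.*

**Proof.** Let $J$ be the maximum of $|E|^{-1/2}|\sum_{x\in E}Z(x)|$ over the nonempty sets $E=(D\cap B)\cap\{(D\cap B)-k\}$, where $B$ is a box and $k\in D-D$. There are polynomially many such sets, so $\mathrm EJ^2\lesssim1$ by Lemma A.1. Centering changes each $T_k(B)$ by at most $3J^2$, and thus changes $\mathbf T(B)$ by at most $3J^2\sqrt m$ in Euclidean norm. □

## Appendix B: Proofs of the theorems

**Proof of Theorem 1.** Distinct lattice lags lie in distinct cells. Apply Lemma A.5 with $Q=B\times B\times\mathbb R^d$. □

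**Proof of Theorem 2.** We combine Lemma A.2 with a recursion of the kind used by Fang and Koike (2021) and Chernozhukov, Chetverikov and Koike (2023). Two known bounds are needed. For a box $R\subset\mathbb R^m$ and $\psi(y)=P(y+\sigma\gamma\in R)$,

$$\sum_{i_1,\ldots,i_j}|\partial_{i_1}\cdots\partial_{i_j}\psi(y)|\le c\{\log(2m)\}^{j/2}\sigma^{-j},\qquad j=2,3;\tag{B.1}$$

see Anderson, Hall and Titterington (1998) and Fang and Koike (2021). Next, let $R^{h}$ and $R^{-h}$ be obtained by moving every face of $R$ outward and inward by $h$. Nazarov's (2003) inequality states that a Gaussian vector $\boldsymbol\Gamma$ with all variances at least $v$ satisfies

$$P(\boldsymbol\Gamma\in R^{h}\setminus R^{-h})\le ch\sqrt{\log(2m)/v}.\tag{B.2}$$

Here we may take $v=cN$ by (C2). In particular, the truncation of Appendix A changes the required distance by $\lesssim N^{-1/2}$.

Take $v_e=\mathbf 1_e$, so that $Y=\mathbf T$ and $\Sigma\succeq cNI$. The norms $|g_x|_\infty$ and $|\delta_x|_\infty$ are bounded by some $K_0$ with $1\le K_0\lesssim1$. Each entry of $\tau$ is a sum of products $X_eX_{e'}$ with two prescribed lags, and each site occurs in $\lesssim1$ of them. Lemmas A.1 and A.2 give

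$$\mathrm E\max_{k,l}|\tau_{kl}-\Sigma_{kl}|\lesssim\sqrt N.\tag{B.3}$$

Let $\varrho$ be the supremum in the theorem. Apply (A.3) with $\phi=1_R$ and $\nu\ge K_0$. With $\sigma^2=cNt+\nu^2$, we can write $F(y)=\mathrm E\psi(y+G')$ for an independent Gaussian vector $G'$. By (B.1) and (B.3), the second order term is $\lesssim\sqrt N\sigma^{-2}$.

Put $h=\sigma\log N$. Each third derivative of $\psi$ is $\sigma^{-3}$ times the expectation of $1_R(y+\sigma\gamma)-1_R(y)$ multiplied by a Hermite polynomial in $\gamma$. Outside $R^h\setminus R^{-h}$, it is therefore at most $cP(|\gamma|_\infty\ge\log N)^{1/2}$, which decays faster than any power of $N$. By (B.1), and apart from this negligible error, the third order term is

$$\lesssim sN\sigma^{-3}P(sY+G'\in R^{2h}\setminus R^{-2h})\lesssim N\sigma^{-3}\varrho+\sqrt N\sigma^{-2}.$$

The last step conditions on $G'$, compares $Y$ with $\boldsymbol\Gamma$ on two boxes, and uses (B.2). Integration over $t$ gives $|\Psi(1)-\Psi(0)|\lesssim\varrho/\nu+N^{-1/2}$, uniformly in $R$.

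Apply this to $R^{\pm\nu\log N}$ and use (B.2) to remove the noise $\nu\gamma$. We obtain

$$\varrho\le K_1(\nu N^{-1/2}+\varrho/\nu),$$

where $K_1\lesssim1$ does not depend on $\nu$. Take $\nu=\max(K_0,2K_1)$. □

**Proof of Theorem 3.** Let $\Lambda=H\cap(D-D)$. Neither (A.3) nor (B.3) uses (C2). Take $\nu=N^{2/5}$ and use (B.1) with $\sigma=\nu$. This gives

$$\sup_R|P(\mathbf T+\nu\gamma\in R)-P(\boldsymbol\Gamma+\nu\gamma\in R)|\lesssim\sqrt N\nu^{-2}+N\nu^{-3}\le2N^{-1/5}.$$

The noise and the truncation move the maximum by $\mathrm o_p(\sqrt{N/\log N})$. It therefore suffices to treat the Gaussian vector $\boldsymbol\Gamma$ of the untruncated field.

By Davydov's covariance inequality (see Doukhan (1994)), the covariances and fourth cumulants of $Z$ are $\mathrm O\{(1+\text{diameter})^{-2d-2}\}$. With $\kappa$ denoting the fourth cumulant,

$$\operatorname{cov}(T_k,T_l)=\sum_x|D(k)\cap\{D(l)-x\}|\,\{C(x)C(x+l-k)+C(x+l)C(x-k)+\kappa(0,k,x,x+l)\}.$$

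Put $\Delta=\min(|k-l|,|k+l|)$, $\pi_k=\prod_j(1-|k_j|/n_j)$ and $V(h)=\sum_xC(x)C(x+h)$. The formula gives $|\operatorname{cov}(T_k,T_l)|\le cN/(1+\Delta)$. For each fixed $h$, it also gives

$$N^{-1}\operatorname{cov}(T_k,T_{k+h})=\pi_kV(h)+\mathrm O\{N^{-c_0}+(1+|k|)^{-1}\}.\tag{B.4}$$

Let $u^2=2(b_N+z)$, and consider exceedances of $u\sqrt{NV}$. By (B.4) and a union bound, we may discard the lags with $|k|\le N^{1/(2d)}$ and those with $\pi_k<1/2$. Indeed, the first group has $\mathrm O(\sqrt N)$ members, all but boundedly many with variance at most $3NV/2$. The other lags in the second group have variance at most $0.6NV$.

The Cauchy–Schwarz inequality gives $|V(h)|<V$ for $h\ne0$. Since $T_{-l}=T_l$, the correlations of distinct remaining lags satisfy $|\varrho_{kl}|\le\min\{\varrho_*,c/\Delta\}$ for some $\varrho_*<1$. Their standardized thresholds are at least $u_0$, where $u_0^2\sim2\log N$. By the two-sided normal comparison inequality (Leadbetter, Lindgren and Rootzén (1983), Chapter 11), treating these coordinates as independent changes the probability of no exceedance by at most

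$$c\sum_{k\ne l}|\varrho_{kl}|\exp\Big(-\frac{u_0^2}{1+|\varrho_{kl}|}\Big)\le N^{1+d\beta-2/(1+\varrho_*)+\mathrm o(1)}+N^{-\beta+\mathrm o(1)}.$$

Here we split the sum at $\Delta=N^\beta$. Both terms tend to zero for small $\beta>0$.

Finally, $1/\pi_k\ge1+\sum_j|k_j|/n_j$, with equality to first order. Let $\overline\Phi$ be the standard normal tail function. By (B.4), Mills' ratio and dominated convergence, the expected number of exceedances is asymptotic to

$$\overline\Phi(u)\sum_{k\in\mathbb Z^d}\exp\Big(-\frac{u^2}2\sum_j\frac{|k_j|}{n_j}\Big)\sim N\Big(\frac4{u^2}\Big)^d\,\overline\Phi(u)\longrightarrow e^{-z}.$$

The individual exceedance probabilities tend to zero uniformly, and the limit follows. □

**Proof of Theorem 4.** Here $m\le c\rho^d$. Apply Lemma A.5 with the coordinate vectors. Suppose first that $w$ is the indicator of a box in $[-1,1]^d$. For each of the two orientations of a pair, $T(k,\lambda,B)$ restricts the lag to a box that meets at most $3^d$ cells. It is therefore a sum of at most $2\cdot3^d$ coordinates of vectors $\mathbf T[Q]$. The coupling does not depend on $w$, so the general case follows by integrating over the mixing measure. □

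**Proof of Theorem 5.** Let $\omega$ be uniform on $[0,2\pi]^d$, and put $u_\omega(k)=(2-1\{k=0\})\cos(\omega^{\mathrm T}k)$. Then $u_\omega^{\mathrm T}\mathbf T$ is the centered quadratic form in $Z$ with matrix

$$K_\omega(x,y)=\cos\{\omega^{\mathrm T}(x-y)\}\,1\{|x-y|\le\rho\},\qquad x,y\in D.$$

Its operator norm is at most $2m$ and $\operatorname{tr}K_\omega^2\le2mN$, so $|\operatorname{tr}K_\omega^3|\le4m^2N$. At least $cm^2N$ ordered triples of sites are pairwise within distance $\rho$. The identity

$$4\cos a\cos b\cos(a+b)=1+\cos2a+\cos2b+\cos2(a+b)$$

shows that each of them contributes at least $1/4$ to the average of $\operatorname{tr}K_\omega^3$. Hence $\operatorname{tr}K_\omega^3\ge cm^2N$ on a set of frequencies with probability bounded away from zero.

Fix such an $\omega$. Let $\mu_i$ be the eigenvalues of $K_\omega/\sqrt{mN}$, and put $\vartheta=\sqrt{m/N}\le2^{d/2}$. Then

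$$\sum\mu_i^2\le2,\qquad\max|\mu_i|\le2\vartheta,\qquad c\vartheta\le\sum\mu_i^3\le4\vartheta.$$

The characteristic function of $u_\omega^{\mathrm T}\mathbf T/\sqrt{mN}$ at $t$ has modulus $\prod_i(1+4t^2\mu_i^2)^{-1/4}\ge e^{-2t^2}$ and argument

$$\frac12\sum_i\{\arctan(2t\mu_i)-2t\mu_i\}=-\frac43t^3\sum_i\mu_i^3+\mathrm O(t^5\vartheta).$$

For a small fixed $t>0$, it follows that $|\mathrm E\sin(tu_\omega^{\mathrm T}\mathbf T/\sqrt{mN})|\ge c\vartheta$. The corresponding expectation for $\boldsymbol\Gamma$ is zero. Since the sine is 1-Lipschitz,

$$\mathrm E|u_\omega^{\mathrm T}(\mathbf T-\boldsymbol\Gamma)|\ge c\vartheta\sqrt{mN}=cm.$$

By Parseval's identity, the average of $|u_\omega^{\mathrm T}y|$ over $\omega$ is at most $\sqrt2|y|_2$. Averaging gives the first bound, and $|y|_2\le\sqrt m|y|_\infty$ gives the second. □
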